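\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vm}{\mathsf{m}}
\newcommand{\vu}{\mathsf{u}}

\begin{document}

\title[Separating Noether number: a short proof]{A short proof of the formula
for the separating Noether number of $C_n^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schefler's formula for the separating Noether number of a direct sum of copies
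of a cyclic group is given a short proof that starts from the definition.
Together with one known inequality, the same argument yields Huang's formula
for all finite abelian groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Noether number} of a finite abelian group, that is, the degree needed
to generate its algebras of polynomial invariants, equals its \emph{Davenport
constant} \cite{schmid}. This constant is hard to compute even for $C_n^r$, the
direct sum of $r$ cyclic groups of order $n$. If the invariants are only asked
to distinguish orbits, the required degree has a closed formula, which for
$C_n^r$ was found by Schefler \cite{schefler}. The purpose of this note is to
simplify its proof. The quantity in question is due to Kohls and Kraft
\cite{kohls-kraft}.

\begin{define}
The separating Noether number $\beta_{sep}(G)$ of a finite group $G$ is the
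least positive integer $d$ such that, in every finite dimensional complex
representation of $G$, any two distinct orbits are separated by a homogeneous
polynomial invariant of degree at most $d$.
\end{define}

\begin{theorem}[{\cite[Theorem 1.2]{schefler}}]\label{thm:main}
Let $n\ge 2$ and $r\ge 1$, and let $p$ be the least prime factor of $n$. Then
\[
\beta_{sep}(C_n^r)=
\begin{cases}
sn & \text{if } r=2s-1,\\
sn+\frac np & \text{if } r=2s.
\end{cases}
\]
\end{theorem}

The formula was extended to further groups by Schefler, Zhao and Zhong
\cite{szz}, who use Theorem~\ref{thm:main} as an input, and to all finite
abelian groups by Huang \cite{huang}. All three papers start from a result of
Domokos \cite[Corollary 2.6]{domokos}, which reduces the problem to relations
among at most $r+1$ group elements. That result depends on the computation of
the Helly dimension of abelian groups by Domokos and Szab\'o
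\cite[Corollary 2.3]{domokos-szabo}. After this reduction, the longest step in
\cite{schefler} is the upper bound for even $r$. There a relation that is not
generated by shorter ones (a \emph{group atom}) is multiplied by a unit modulo
$n$, constructed with the Chinese Remainder Theorem, so that its length becomes
congruent to a divisor of $n$. The original relation then has to be recovered
from the new one \cite[Lemmas 4.2 and 4.3]{schefler}.

We do not follow an individual relation. If the short relations fail to
generate all relations, then they are killed by a non-zero homomorphism $\psi$
to a field of prime order, and we argue with $\psi$. One elimination step then
replaces the Helly dimension (Lemma~\ref{lem:support}). The fact that subgroups
of $\Z/n\Z$ are cyclic replaces the computation with units
(Lemma~\ref{lem:residue}). Group atoms are not needed for either bound, and
only textbook facts are used without proof.

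The other ingredients are known, and we include their short proofs. The passage
from invariants to relations is from \cite[Proposition 2.3]{domokos}. The
comparison of a relation with its complement, the idea of controlling its
length modulo $n$, and the example giving the lower bound are Schefler's
\cite[Lemma 3.1, Lemma 4.3 and Section 5]{schefler}.

Section~\ref{sec:relations} translates the problem into the language of
relations. The upper bound is proved in Section~\ref{sec:upper} and the lower
bound in Section~\ref{sec:lower}. In Section~\ref{sec:results} we combine them,
and then show that the same two lemmas give Huang's theorem.

\section{Separating invariants and relations in an abelian group}
\label{sec:relations}

Let $G$ be a finite abelian group, written additively. Write $\exp(G)$ for its
exponent and $\rank(G)$ for its least number of generators. The rank does not
increase on passing to a subgroup or a quotient. For $g_1,\dots,g_k\in G$, with
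repetitions allowed, put
\[
\cG=\cG(g_1,\dots,g_k):=\Bigl\{\vm\in\Z^k:\sum_{i=1}^k m_ig_i=0\Bigr\},
\qquad \cB:=\cG\cap\Z_{\ge0}^k .
\]
The elements of $\cG$ are called \emph{relations}. The \emph{length}
$|\vm|:=m_1+\dots+m_k$ is defined on all of $\Z^k$, so it is a homomorphism
$\Z^k\to\Z$. Let $\cG_d$ be the subgroup of $\cG$ generated by the elements of
$\cB$ of length at most $d$.

Fix an isomorphism between $G$ and its character group. A representation of $G$
is diagonal in a suitable basis. It is therefore given by the characters
$g_1,\dots,g_k$ through which $G$ acts on the coordinate functions
$x_1,\dots,x_k$, and every list $g_1,\dots,g_k$ occurs. The group acts on
$x^{\vm}=x_1^{m_1}\cdots x_k^{m_k}$ through $\sum m_ig_i$, so the invariants are
the linear combinations of the monomials $x^{\vm}$ with $\vm\in\cB$. Any two
distinct orbits are separated by some invariant: average over $G$ a polynomial
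that is $0$ on one orbit and $1$ on the other.

\begin{lemma}\label{lem:translate}
Let $d\ge\exp(G)$. If $\cG_d=\cG$ for every list $g_1,\dots,g_k\in G$, then
$\beta_{sep}(G)\le d$.
\end{lemma}

\begin{proof}
Suppose that the invariant monomials of degree at most $d$ agree at the points
$v$ and $w$. They include the powers $x_i^{\exp(G)}$, so $v$ and $w$ vanish in
the same coordinates. A monomial involving such a coordinate is zero at both
points, so we may delete these coordinates. Now
$\vm\mapsto\prod_i(v_i/w_i)^{m_i}$ is a homomorphism $\cG\to\mathbb{C}^\times$
that is trivial on $\cG_d=\cG$. Hence all invariants agree at $v$ and $w$, and
the two points lie in the same orbit.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{conv}
In the next two lemmas $G$ is any finite abelian group,
$\cG=\cG(g_1,\dots,g_k)$, $q$ is a prime, and $\psi\colon\cG\to\F_q$ is a
non-zero homomorphism of additive groups.
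\end{conv}

\begin{lemma}\label{lem:support}
If $\psi$ vanishes on every relation that has a zero coordinate, then
$\langle g_1,\dots,g_k\rangle$ maps onto $C_q^{k-1}$. In particular,
$k\le\rank(G)+1$.
\end{lemma}

\begin{proof}
Fix $\va\in\cG$ with $\psi(\va)=1$. For any $\vb\in\cG$ and any $i$, the $i$th
coordinate of the relation $a_i\vb-b_i\va$ is zero. Applying $\psi$ gives
$b_i=\psi(\vb)a_i$ in $\F_q$. So the image of $\cG$ in $\F_q^k$ is spanned by
the image $\bar{\va}$ of $\va$. Therefore
$\langle g_1,\dots,g_k\rangle\cong\Z^k/\cG$ maps onto
$\F_q^k/\F_q\bar{\va}$, which has dimension at least $k-1$.
\end{proof}

\begin{lemma}\label{lem:residue}
For every positive integer $N$ there is an $\vm\in\cG$ with $\psi(\vm)\ne0$
such that the remainder of $|\vm|$ modulo $N$ is at most $N/q$.
\end{lemma}

\begin{proof}
If $\psi$ is non-zero on some relation of length divisible by $N$, take that
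relation. Otherwise $\psi$ factors through the image of the length map
$\cG\to\Z/N\Z$. This image is generated by a positive divisor $t$ of $N$. It
maps onto $\F_q$, so its order $N/t$ is at least $q$, and its generator $t$ is
not sent to zero. Take any $\vm\in\cG$ with $|\vm|\equiv t\pmod N$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $G=C_n^r$, and let $d$ be the value stated in Theorem~\ref{thm:main}. Then
$\cG_d=\cG$ for every list $g_1,\dots,g_k\in G$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The group $\cG_d$
contains $n\Z^k$ because $n\le d$, and by induction it contains every relation
with a zero coordinate. Suppose that $\cG_d\ne\cG$. The finite group
$\cG/\cG_d$ is killed by $n$, so there are a prime $q\mid n$ and a non-zero
homomorphism $\psi\colon\cG\to\F_q$ vanishing on $\cG_d$.
Lemma~\ref{lem:support} gives $k\le r+1$.

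Take $\vm$ from Lemma~\ref{lem:residue} with $N=n$. Reducing its coordinates
modulo $n$ changes neither $\psi(\vm)$ nor the remainder of $|\vm|$, so we may
assume that $0\le m_i<n$ for all $i$. Then $\vm$ and $\vm^*:=(n,\dots,n)-\vm$
lie in $\cB$, and $\psi$ vanishes on neither. Hence
\[
|\vm|>d,\qquad |\vm^*|>d,\qquad |\vm|+|\vm^*|=kn\le(r+1)n .
\]
If $r=2s-1$, this is impossible, since $(r+1)n=2d$. If $r=2s$, then
$|\vm|>sn+n/p$, while the remainder of $|\vm|$ modulo $n$ is at most
$n/q\le n/p$. This forces $|\vm|\ge(s+1)n$, and so $|\vm^*|\le sn<d$, again a
contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

We describe Schefler's example by its relations, and name two points that are
hard to separate.

\begin{proposition}\label{prop:lower}
Let $d$ be the value stated in Theorem~\ref{thm:main}. Then
$\beta_{sep}(C_n^r)\ge d$.
\end{proposition}

\begin{proof}
Write the elements of $\Z^{r+1}$ as $\vm=(a_1,b_1,\dots,a_s,b_s,c)$, where $c$
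and every condition on it are omitted if $r=2s-1$. The $r$ congruences
\begin{equation}\label{eq:example}
a_i+b_i\equiv0\quad(1\le i\le s),\qquad
a_i\equiv a_1\quad(2\le i\le s),\qquad
c\equiv\tfrac np\,a_1
\end{equation}
modulo $n$ define the kernel of a homomorphism $\Z^{r+1}\to C_n^r$. Their
non-negative solutions are therefore the exponents of the invariant monomials
of a representation of $C_n^r$.

Let $\omega$ be a primitive $p$th root of unity. An invariant monomial
$x^{\vm}$ separates $v=(1,1,\dots,1)$ from $w=(\omega,1,\dots,1)$ exactly when
$p\nmid a_1$. The solution $a_i=1$, $b_i=n-1$, $c=n/p$ shows that $v$ and $w$
lie in different orbits. In any non-negative solution with $p\nmid a_1$, all
$a_i$ and $c$ are non-zero. So each $a_i+b_i$ is a positive multiple of $n$,
and $c$ is a positive multiple of $n/p$, whence $|\vm|\ge d$. Thus no invariant
of degree less than $d$ separates $v$ from $w$.
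\end{proof}

\section{The main theorem and its extension}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:translate} and Proposition~\ref{prop:upper} give the upper
bound, and Proposition~\ref{prop:lower} gives the lower bound.
\end{proof}

The rest of the note is not needed for Theorem~\ref{thm:main}. It shows that
the argument also covers the general formula.

\begin{theorem}[{\cite[Theorem 1.3]{huang}}]\label{thm:general}
Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $2\le n_r\mid\dots\mid n_1$, and
let $p$ be the least prime factor of $n_r$. Then
\[
\beta_{sep}(G)=
\begin{cases}
n_1+\dots+n_s & \text{if } r=2s-1,\\
n_1+\dots+n_s+\frac{n_{s+1}}p & \text{if } r=2s.
\end{cases}
\]
\end{theorem}

We quote one inequality. Domokos states it for lists that generate $H$, and the
form below follows by appending generators to the list.

\begin{lemma}[{\cite[Corollary 3.4]{domokos}}]\label{lem:series}
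Let $H=C_{e_1}\oplus\dots\oplus C_{e_s}$ with $1\le e_s\mid\dots\mid e_1$. Let
$h_1,\dots,h_k\in H$, and let $t_i$ be the order of $h_i$ modulo
$\langle h_1,\dots,h_{i-1}\rangle$. Then
$\sum_{i=1}^k(t_i-1)\le\sum_{j=1}^s(e_j-1)$.
\end{lemma}

In the following proof, the idea of working modulo a middle invariant factor
$N$ comes from \cite{szz}. Bounding the contribution of $NG$ by its invariant
factors, instead of its Davenport constant, follows \cite{huang}. The relations
$\vu_i$ are those of \cite[Lemma 3.5]{domokos}, multiplied by $N$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $d$ be the stated value. Put $D:=n_1+\dots+n_s$ and $N:=n_{s+1}$, with
$N:=1$ if $r=1$. Note that $N\mid D$.

\emph{Lower bound} (first proved in \cite[Lemmas 5.2 and 5.5]{schefler}).
Replace \eqref{eq:example} by
\[
a_i+b_i\equiv0\ (\mathrm{mod}\ n_i),\qquad
a_i\equiv a_1\ (\mathrm{mod}\ n_{r+2-i}),\qquad
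c\equiv\tfrac Np\,a_1\ (\mathrm{mod}\ N),
\]
with the same ranges of $i$ and the same convention on $c$. Each of
$n_1,\dots,n_r$ is used once as a modulus, so these congruences define a
representation of $G$. The solution $a_i=1$, $b_i=n_i-1$, $c=N/p$ separates the
points $v,w$ of Proposition~\ref{prop:lower}. All moduli are divisible by $p$,
so every non-negative solution with $p\nmid a_1$ has $a_i+b_i\ge n_i$ and
$c\ge N/p$. Hence $\beta_{sep}(G)\ge d$.

\emph{Upper bound.} By Lemma~\ref{lem:translate} it suffices to prove that
$\cG_d=\cG$ for every list $g_1,\dots,g_k\in G$. Take a counterexample with $k$
minimal. Choose a prime $q$ and a non-zero homomorphism $\psi\colon\cG\to\F_q$
vanishing on $\cG_d$. By minimality, Lemma~\ref{lem:support} applies. Thus
$k\le r+1$, and if $k=r+1$, then a subgroup of $G$ maps onto $C_q^r$, so that
$q\mid n_r$.

Apply Lemma~\ref{lem:series} to the elements $h_i:=Ng_i$ of
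$NG\cong C_{n_1/N}\oplus\dots\oplus C_{n_s/N}$. It gives
\begin{equation}\label{eq:series}
N\sum_{i=1}^k(t_i-1)\le D-sN .
\end{equation}
Every element of $\langle h_1,\dots,h_{i-1}\rangle$ can be written as
$\sum_{j<i}l_jh_j$ with $0\le l_j<t_j$. Writing $-t_ih_i$ in this way, we obtain
\[
\vu_i:=N\cdot(l_1,\dots,l_{i-1},t_i,0,\dots,0)\in\cB .
\]
By \eqref{eq:series} we have $|\vu_i|\le D-sN+N\le d$, so $\psi(\vu_i)=0$.
Subtracting integer multiples of $\vu_k,\dots,\vu_1$, in this order, moves any
relation into the box $\prod_i[0,Nt_i)$. This changes neither its value under
$\psi$ nor its coordinates modulo $N$.

Apply this reduction to the relation given by Lemma~\ref{lem:residue} and to
its negative, and call the results $\vm$ and $\vm^*$. Both lie in $\cB$ and
$\psi$ vanishes on neither, so both have length greater than $d$. Each
$m_i+m_i^*$ is a multiple of $N$ smaller than $2Nt_i$, hence at most
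$2N(t_i-1)+N$. By \eqref{eq:series},
\[
2D\le 2d<|\vm|+|\vm^*|\le 2D+(k-2s)N .
\]
Thus $2s<k\le r+1$, which means that $r=2s$ and $k=r+1$. So $q\mid n_r$, and
the remainder of $|\vm|$ modulo $N$ is at most $N/q\le N/p$. Since
$|\vm|>D+N/p$, it follows that $|\vm|\ge D+N$. Then $|\vm^*|\le D<d$, a
contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:general} contains \cite[Theorems 6.1 and 6.2]{schefler}, the
two statements from which Schefler deduced Theorem~\ref{thm:main}.
\end{remark}

\end{document}
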